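# Normal dilations of operator-valued quantum measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Hu, Larson and Liu asked whether every countably additive $B(X)$-valued measure on the projections of a von Neumann algebra $M$ dilates to a countably additive idempotent-valued measure. We show that this holds for all Banach spaces $X$ exactly when $M$ is finite. It fails for $M=B(\ell_2)$ and a separable reflexive $X$. We also determine all pairs $(M,X)$ for which normal homomorphic dilations always exist, and all $M$ for which the answer is positive on every space with an unconditional finite-dimensional decomposition.

## 1. The problem and the results

Throughout, $M$ is a von Neumann algebra and Banach spaces are complex. A bounded linear $T:M\to F$ is *normal* if $f\circ T\in M_*$ for all $f\in F^*$. A bounded linear $U:M\to B(E,F)$ is *normal* if $U(\cdot)x$ is normal for every $x\in E$.

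A *normal Jordan dilation* of $U:M\to B(X)$ is a factorization
$$U(a)=S\pi(a)J,$$
where $Z$ is a Banach space, $J:X\to Z$ and $S:Z\to X$ are bounded, and $\pi:M\to B(Z)$ is normal with $\pi(a^2)=\pi(a)^2$. It is a *normal homomorphic dilation* if $\pi$ is multiplicative.

**Translation to measures.** As in [HHLL], all measures are assumed bounded. Suppose $M$ has no type $I_2$ summand. By the Bunce–Wright theorem [BW], every finitely additive Banach space valued measure on the projections of $M$ extends uniquely to a bounded linear map. A $B(X)$-valued measure is completely additive in the weak operator topology exactly when its extension is normal [HHLL, §2]. For $\sigma$-finite $M$, complete and countable additivity coincide.

Idempotent-valued measures correspond to Jordan homomorphisms. Indeed, if $\pi(p)$, $\pi(q)$ and their sum are idempotent, then $\pi(p)\pi(q)+\pi(q)\pi(p)=0$. Spectral approximation and polarization then give $\pi(a^2)=\pi(a)^2$. The converse is clear. Thus the open question of [HHLL] is:

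> Does every normal map $M\to B(X)$ have a normal Jordan dilation?

**Previous results.** Han, Larson, Liu and Liu [HLLL1] constructed bounded homomorphic dilations of all bounded maps, and normal ones for atomic abelian algebras. They conjectured that, for algebras acting on a separable Hilbert space, normal maps have normal homomorphic dilations on separable spaces [HLLL2, §4]. Han, Larson and Liu [HLL] treated $L^\infty$ of a finite measure space.

The best noncommutative result I know is [HHLL, Theorem 1.1]. For $\sigma$-finite $M$ without type $I_2$ summand, it gives a positive answer in two cases:

- $X=\ell_p$ with $1\le p<2$, or $X$ has the Schur property;
- the measure has bounded $p$-variation for some $p<\infty$.

The recent account in [FHLS, §1] records no later result on this question.

**New results.** The following theorems hold for arbitrary $M$. Write $\mathcal S_p$ for the Schatten classes and $K$ for the Cantor set.

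**Theorem A.** *If $M$ is finite, every normal map $M\to B(X)$ has a normal homomorphic dilation, for every Banach space $X$. If $M$ is not finite, there is a normal map $M\to B(X)$ with no normal Jordan dilation. One can take $X=\mathcal S_1\oplus C(K)$, or a separable reflexive space independent of $M$.*

In particular, some countably additive measure on the projections of $B(\ell_2)$ has no countably additive idempotent-valued dilation on any Banach space.

**Theorem B.** *For a pair $(M,X)$ the following are equivalent.*

1. *Every normal map $M\to B(X)$ has a normal homomorphic dilation.*
2. *$M$ is finite, or every bounded operator $\ell_2\to X$ is compact.*

*In that case $\pi$ can be chosen unital and contractive, with $\|S\|\|J\|\le\|U\|$. If $M_*$ and $X$ are separable, $Z$ can be chosen separable.*

The condition on $X$ covers Schur spaces and $\ell_p$ for $p<2$. It also covers Tsirelson's space and all $\ell_p$-sums of finite-dimensional spaces with $p<2$. Theorem B shows that the conjecture of [HLLL2] holds exactly for finite algebras.

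Write $M=M_f\oplus M_\infty$, with $M_f$ finite and $M_\infty$ properly infinite or zero. *Atomic* means a direct sum of type I factors, possibly empty.

**Theorem C.** *The following are equivalent.*

1. *For every $X$ with an unconditional finite-dimensional decomposition, every normal map $M\to B(X)$ has a normal Jordan dilation.*
2. *$M_\infty$ is atomic.*

For $M=B(H)$, this extends the theorem of [HHLL] to all $\ell_p$ with $1\le p<\infty$, to $c_0$, and to $L_p[0,1]$ with $1<p<\infty$. I do not decide the Jordan problem for the particular space $X=\ell_2$ when $M_\infty$ is not atomic.

For an individual measure, Proposition 2 below replaces the sufficient condition of bounded $p$-variation by a necessary and sufficient condition.

## 2. A criterion for dilation

Call a bounded linear $T:M\to F$ *left* if $\|Tb_\alpha\|\to0$ for every bounded net with $b_\alpha\to0$ strongly. Call it *right* if the same holds whenever $b_\alpha^*\to0$ strongly.

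Left operators and right operators are normal, because a functional that is strongly continuous on bounded sets is normal. A normal operator of finite rank is both left and right. The left, right and normal operators each form a norm-closed subspace of $B(M,F)$.

If $T$ is left and $b_\alpha\to0$ boundedly and strongly, then
$$\sup_{\|c\|\le1}\|T(cb_\alpha)\|\to0, \tag{1}$$
since $c_\alpha b_\alpha\to0$ strongly for any contractions $c_\alpha$.

A bounded linear $U:M\to B(E,F)$ is *left* (or *right*) if every $U(\cdot)x$ is. As with normality, it suffices to check this on a set of $x$ with dense span. We say that $U$ *splits* if $U=U_L+U_R$ for bounded linear maps $U_L,U_R:M\to B(E,F)$ that are left and right respectively.

These properties survive multiplication of $U$ on either side by fixed bounded operators. They also survive precomposition with a normal $*$-homomorphism or with a compression $a\mapsto eae$.

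**Lemma 1.** *If $T:M\to F$ is normal and a bounded net $b_\alpha$ tends to $0$ in the strong-$*$ topology, then $\|Tb_\alpha\|\to0$. If $M$ is finite, every normal $T$ is left.*

*Proof.* The set $T^*(B_{F^*})\subset M_*$ is weakly compact and absolutely convex. Akemann's theorem [A] says that on bounded subsets of $M$ the strong-$*$ topology is the topology of uniform convergence on such sets. This gives the first claim.

If $M$ is finite, the strong topology on bounded sets is given by the seminorms $\tau(a^*a)^{1/2}$, with $\tau$ a normal tracial state. It therefore agrees there with the strong-$*$ topology. ∎

**Proposition 2.** *A normal map $U:M\to B(X)$ has a normal homomorphic dilation if and only if it is left. It has a normal Jordan dilation if and only if it splits.*

*Proof.* Suppose $U$ is left. We use the elementary dilation space of [HLLL1, HHLL]. Let $Z\subset B(M,X)$ be the closed span of the operators $a\mapsto U(ac)x$, for $c\in M$ and $x\in X$. Every element of $Z$ is left. Put
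$$(\pi(a)T)(c)=T(ca),\qquad Jx=U(\cdot)x,\qquad ST=T(1).$$
Then $\pi$ is a unital contractive homomorphism, $U=S\pi(\cdot)J$, and $\|S\|\|J\|\le\|U\|$. By (1), $\pi$ is left, hence normal. If $M_*$ and $X$ are separable, then so is $Z$: the unit ball of $M$ is strongly separable, and $c\mapsto\pi(c)Jx$ is strong-to-norm continuous on it.

Conversely, let $\pi$ be a normal homomorphism, and let $b_\alpha\to0$ boundedly and strongly. Then $|b_\alpha|\to0$ in the strong-$*$ topology. Polar decomposition and Lemma 1 give
$$\|\pi(b_\alpha)z\|\le\|\pi\|\,\|\pi(|b_\alpha|)z\|\to0 .$$
So $\pi$ is left, and hence so is $S\pi(\cdot)J$.

Passing to the opposite algebra, $U$ is right if and only if it dilates to a normal antihomomorphism. If $U$ splits, the direct sum of the dilations of $U_L$ and $U_R$ is therefore a normal Jordan dilation.

It remains to show that every normal Jordan homomorphism $\pi$ splits. Its restriction to $M_f$ is left by Lemma 1. On $M_\infty\cong M_2(M_\infty)$ we use the Jacobson–Rickart theorem [JR, Theorem 7]: a Jordan homomorphism of the $n\times n$ matrices over a unital ring, $n\ge2$, is the sum of a ring homomorphism $\pi_1$ and a ring antihomomorphism $\pi_2$ whose ranges annihilate each other. Since $\pi_i(a)=\pi_i(1)\pi(a)$, both summands are linear, bounded and normal. Hence $\pi_1$ is left and $\pi_2$ is right. ∎

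**Two reductions.** Write $\mathcal B=B(\ell_2)$, with matrix units $e_{ij}$, and put $P_n=e_{11}+\dots+e_{nn}$.

**(R1)** If $W:M\to B(E,F)$ is normal and does not split, the same is true of the map $U:M\to B(E\oplus F)$ given by $U(a)(x,y)=(0,W(a)x)$.

**(R2)** Let $\iota:M_0\to M$ be a normal $*$-homomorphism and $\kappa:M\to M_0$ a weak-$*$ continuous linear map with $\kappa\iota=\mathrm{id}$. If a normal map $U$ on $M_0$ is not left, or does not split, then the same holds for the normal map $U\kappa$.

Reduction (R2) applies when $M_0$ is a corner $eMe$. It also applies to $M_0=\mathcal B$ whenever $M$ is not finite. In that case $M$ contains an infinite orthogonal sequence of equivalent nonzero projections, so it has a corner $N\bar\otimes\mathcal B$. We obtain $\kappa$ by compressing to this corner and slicing with a normal state of $N$.

## 3. Proof of Theorem B

**(2)⇒(1).** By Proposition 2 and its proof, it suffices to show that every normal $T:M\to X$ is left. For finite $M$ this is Lemma 1. In general, we suppose that $T$ is not left and construct a noncompact operator $\ell_2\to X$.

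There are $\delta>0$ and a net of contractions $b_\alpha\to0$ strongly with $\|Tb_\alpha\|\ge\delta$. Put $h_\alpha=(1-b_\alpha^*b_\alpha)^{1/2}$. These elements are self-adjoint, and they tend strongly to $1$ because $0\le1-h_\alpha\le b_\alpha^*b_\alpha$. By Lemma 1, $T(ch_\alpha)\to Tc$ for each $c\in M$.

We can therefore choose successive terms $b_1,b_2,\dots$ of the net, with corresponding $h_1,h_2,\dots$, so that the elements
$$c_{n,n}=b_n,\qquad c_{n,m}=b_nh_{n+1}\cdots h_m\quad(n<m)$$
satisfy $\|Tc_{n,m}-Tc_{n,m-1}\|\le2^{-m}\delta$ for all $n<m$. Then $y_n=\lim_mTc_{n,m}$ exists and $\|y_n\|\ge\delta/2$.

By induction on $m$,
$$\sum_{n\le m}c_{n,m}^*c_{n,m}
=h_m\Big(\sum_{n<m}c_{n,m-1}^*c_{n,m-1}\Big)h_m+b_m^*b_m\le h_m^2+b_m^*b_m=1.$$
The Cauchy–Schwarz inequality gives $\|\sum_{n\le m}\lambda_nc_{n,m}\|\le\|\lambda\|_2$. Hence $\|\sum\lambda_ny_n\|\le\|T\|\|\lambda\|_2$ for finitely supported $\lambda$. So $e_n\mapsto y_n$ defines a bounded operator $\ell_2\to X$. It is not compact, since $(e_n)$ is weakly null and $\|y_n\|\ge\delta/2$.

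**(1)⇒(2).** Suppose $M$ is not finite and $A:\ell_2\to X$ is not compact. By (R2), assume $M=\mathcal B$. Take $0\ne f\in X^*$ and define the normal map
$$U(a)x=f(x)A(a^te_1),$$
where $a^t$ is the transpose. Choose a weakly null sequence $(\eta_n)$ in $\ell_2$ with $\inf_n\|A\eta_n\|>0$. Let $b_n$ have first row $\eta_n$ and all other rows zero. Then $b_n\to0$ boundedly and strongly, while $U(b_n)x=f(x)A\eta_n$. So $U$ is not left, and Proposition 2 applies. ∎

This also proves the first assertion of Theorem A.

## 4. The counterexamples in Theorem A

The *Schur norm* of a matrix $g$ is the least $C$ such that
$$\Big|\sum g_{ij}a_{ij}x_{ij}\Big|\le C\|a\|\,\|x\|_1$$
for all finitely supported matrices $a,x$. Here $\|\cdot\|_p$ is the Schatten norm. It suffices to test rank-one $x$. Let $\tau_d$ be the Schur norm of the $d\times d$ matrix $(1_{i>j})$. Unboundedness of triangular truncation [KP] says that $\tau_d\to\infty$.

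Identify $K$ with the set of subsets of $\mathbb N$. For $s\in K$, let $s'$ be $s$ with its largest element, if any, removed. For $m\in s'$, let $m^+$ be the next element of $s$. For $a\in\mathcal B$ and a finitely supported matrix $x$, put
$$w_s(a,x)=\sum_{m,n\in s',\ m\ne n}a_{m^+n^+}\,x_{mn}.$$
The matrix $(a_{m^+n^+})$ is a reindexed submatrix of $a$, and deleting the diagonal at most doubles the trace norm. Hence
$$|w_s(a,x)|\le2\|a\|\,\big\|(x_{mn})_{m,n\in s'}\big\|_1. \tag{2}$$

**Lemma 3.** *Let $1\le p\le2$ and $d\ge2$, and let $W:\mathcal B\to B(\mathcal S_p,F)$ be bounded and linear. Suppose that for each $s$ with $d+1$ elements there is $f_s\in F^*$ with $\|f_s\|\le1$ and $f_s(W(a)x)=w_s(a,x)$. Then every splitting $W=W_L+W_R$ satisfies $\|W_L\|\ge\tau_d$.*

*Proof.* For fixed $x$, (1) and its right-hand analogue give
$$\sup_l\|W_L(e_{ln})x\|\to0,\qquad\sup_l\|W_R(e_{nl})x\|\to0\qquad(n\to\infty).$$
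Given $\varepsilon>0$, we can thus choose $n_0<\dots<n_d$ successively so that
$$\|W_L(e_{l,n_k})e_{n_r,n_t}\|<\varepsilon,\qquad
\|W_R(e_{n_k,l})e_{n_r,n_t}\|<\varepsilon \tag{3}$$
for all $l$ and all $0\le r,t<k\le d$.

Let $s=\{n_0,\dots,n_d\}$. For $d\times d$ matrices $a,x$, define
$$\beta(a,x)=f_s\Big(W_L\Big(\sum_{i,j=1}^da_{ij}e_{n_i,n_j}\Big)\sum_{i,j=1}^dx_{ij}e_{n_{i-1},n_{j-1}}\Big).$$
Then $|\beta(a,x)|\le\|W_L\|\|a\|\|x\|_1$. Put $g_{ij}=\beta(e_{ij},e_{ij})$. The average of $\beta(DaD',DxD')$ over independent diagonal sign matrices $D,D'$ is $\sum g_{ij}a_{ij}x_{ij}$. So $g$ has Schur norm at most $\|W_L\|$.

If $i\le j$, the first inequality in (3), with $k=j$, gives $|g_{ij}|<\varepsilon$. If $i>j$, then $w_s(e_{n_i,n_j},e_{n_{i-1},n_{j-1}})=1$. The second inequality in (3), with $k=i$, then gives $|g_{ij}-1|<\varepsilon$. Letting $\varepsilon\to0$ proves the lemma. ∎

By Proposition 2, (R1) and (R2), it now suffices to construct normal maps $\mathcal B\to B(E,F)$ that do not split, with $E\oplus F$ of the stated types.

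### The space $\mathcal S_1\oplus C(K)$

Define $(W(a)x)(s)=w_s(a,x)$. For $m<n$,
$$W(a)e_{mn}=\sum_{m<i\le n}\ \sum_{j>n}a_{ij}1_{K_{ij}},$$
where
$$K_{ij}=\{s:\ m,n\in s',\ m^+=i,\ n^+=j\}.$$
The sets $K_{ij}$ are clopen and pairwise disjoint. Only finitely many $i$ occur, and $a_{ij}\to0$ as $j\to\infty$. So the series converges uniformly, and $W(a)e_{mn}\in C(K)$.

Moreover $\|W(a)e_{mn}\|\le\|P_na\|=\|a^*P_n\|$, so $W(\cdot)e_{mn}$ is right. Symmetrically, for $m>n$ it takes values in $C(K)$ and is left. For $m=n$ it is zero.

By (2) and density, $W$ extends to a normal map $\mathcal B\to B(\mathcal S_1,C(K))$ of norm at most $2$. Lemma 3 applies for every $d$, with $f_s$ the evaluation at $s$. Since $\tau_d\to\infty$, $W$ does not split.

### A reflexive space

For $m\ne n$, define the rectangle
$$I_{mn}=\begin{cases}\{(i,j):m<i\le n<j\},&m<n,\\ \{(i,j):n<j\le m<i\},&m>n.\end{cases}$$
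Let $Y_{mn}\subset\mathcal B$ be the space of operators supported on $I_{mn}$. It is isomorphic to $\ell_2$, because the rectangle has finitely many rows or finitely many columns. Let $Y$ be the $\ell_2$-sum of these spaces. For finite $s$, put
$$f_s(y)=\sum_{m,n\in s',\ m\ne n}(y_{mn})_{m^+n^+}\qquad(y\in Y).$$
Note that $(m^+,n^+)\in I_{mn}$ in every term. If $|s|=d+1$, then $|f_s(y)|\le d\|y\|$. Let $F_d$ be $Y$ with the equivalent norm
$$\max\Big\{\|y\|,\ \sup_{|s|=d+1}|f_s(y)|\Big\}.$$

Choose $1<p_d\le2$ with $d^{1-1/p_d}\le2$. Define $W_d:\mathcal B\to B(\mathcal S_{p_d},F_d)$ by
$$W_d(a)x=\big(x_{mn}\,a|_{I_{mn}}\big)_{m\ne n}.$$
Then $\|W_d(a)x\|_Y\le\|a\|\|x\|_2$ and $f_s(W_d(a)x)=w_s(a,x)$. By (2) and Hölder's inequality, $\|W_d\|\le4$. As before, each $W_d(\cdot)e_{mn}$ is left or right, so $W_d$ is normal.

Let $E$ and $F$ be the $\ell_2$-sums over $d\ge2$ of the spaces $\mathcal S_{p_d}$ and $F_d$ respectively. Both are separable and reflexive, and $W=\bigoplus_dW_d:\mathcal B\to B(E,F)$ is normal. A splitting of $W$ would compress to a splitting of every $W_d$. Lemma 3 would then give $\|W_L\|\ge\tau_d$ for all $d$, which is impossible. This completes the proof of Theorem A. ∎

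The counterexamples can be normalized so that $U(1)=I$. To do so, add the left map $a\mapsto\varphi(a)(I-U(1))$, where $\varphi$ is a normal state.

## 5. Proof of Theorem C

### 5.1. The implication (2)⇒(1)

We combine a blocking argument in the style of Johnson and Zippin with the standard averaging over signs.

Let $U:M\to B(X)$ be normal. We show that $U$ splits. By Lemma 1 we may discard $M_f$ and assume that $M$ is atomic.

Choose a dense sequence $(x_k)$ in $X$ and a separating sequence $(f_l)$ in $X^*$, and put $T_k=U(\cdot)x_k$. The left and right supports of the countably many normal functionals $f_lT_k$ lie under one $\sigma$-finite projection $e$. Then $U(a)=U(eae)$, so we may replace $M$ by $eMe$. Thus $M$ is a countable direct sum of algebras $B(H_i)$ with $H_i$ separable, acting on $\bigoplus H_i$. It contains a sequence of finite-rank projections increasing to $1$.

Renorm $X$ so that its decomposition is $1$-unconditional. Let $Q_l$ be the partial sum projections, with $Q_0=0$. Choose alternately finite-rank projections $0=r_0\le r_1\le\cdots\uparrow1$ in $M$ and integers $0=l_0<l_1<\cdots$ such that, for $k\le m$ and $a\in M$,
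$$\|(I-Q_{l_m})T_k(r_mar_m)\|\le2^{-m}\|a\|,\qquad
\|Q_{l_m}T_k(ar_{m+1}^\perp)\|\le2^{-m}\|a\|. \tag{4}$$
Here $r^\perp=1-r$. The choice of $l_m$ is possible because $r_mMr_m$ is finite-dimensional. The choice of $r_{m+1}$ is possible by (1), because $Q_{l_m}T_k$ is normal of finite rank.

Put $p_m=r_m-r_{m-1}$ and $D_m=Q_{l_m}-Q_{l_{m-2}}$, with $l_{-1}=0$. Define
$$U_R(a)x=\sum_{m\ge1}D_mU(ap_m)x,\qquad U_L=U-U_R.$$

*Convergence and boundedness.* If $\Lambda$ is a finite set of integers of one parity, the $D_m$ with $m\in\Lambda$ project onto disjoint blocks. With independent random signs $\epsilon_m$,
$$\sum_{m\in\Lambda}D_mU(ap_m)x=\mathbb E\Big(\sum_{m\in\Lambda}\epsilon_mD_m\Big)U\Big(a\sum_{m\in\Lambda}\epsilon_mp_m\Big)x .$$
Hence, for every finite $\Lambda$,
$$\Big\|\sum_{m\in\Lambda}D_mU(ap_m)x\Big\|\le2\max_{\epsilon_m\in\{0,\pm1\}}\Big\|U\Big(a\sum_{m\in\Lambda}\epsilon_mp_m\Big)x\Big\|. \tag{5}$$
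By Lemma 1, the right side tends to $0$ as $\min\Lambda\to\infty$. So the series converges and $\|U_R\|\le2\|U\|$.

Fix $k$, and write $T=T_k$, $T_R=U_R(\cdot)x_k$ and $T_L=T-T_R$. By Lemma 1,
$$\delta_n=\sup_{\|a\|\le1}\|T(r_n^\perp ar_n^\perp)\|\to0.$$
Since the $p_m$ commute with $r_n$, (5) bounds the corresponding suprema for $T_R$ and $T_L$ by $2\delta_n$ and $3\delta_n$.

*$T_R$ is right.* Write
$$T_R(a)=T_R(ar_n)+T_R(r_nar_n^\perp)+T_R(r_n^\perp ar_n^\perp).$$
The first term is the finite-rank normal operator $\sum_{m\le n}D_mT(ap_m)$. The second is bounded by a multiple of $\|r_na\|$. Both are right. The third has norm at most $2\delta_n$. So $T_R$ is a norm limit of right operators.

*$T_L$ is left.* Use the same decomposition. The term $T_L(ar_n)$ is bounded by a multiple of $\|ar_n\|$, so it is left. The last term has norm at most $3\delta_n$. By Lemma 1, the middle term is
$$T_L(r_nar_n^\perp)=\sum_{m>n}(I-D_m)T(r_nap_m).$$
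Each summand is left, because $p_m$ has finite rank. We have $I-D_m=(I-Q_{l_m})+Q_{l_{m-2}}$, while $r_nap_m\in r_mMr_m$ and $p_m\le r_{m-1}^\perp$. So for $m\ge k+2$, (4) bounds the $m$th summand by $5\cdot2^{-m}\|a\|$. The series therefore converges in operator norm, and its sum is left. Thus $T_L$ is a norm limit of left operators.

Since $(x_k)$ is dense, $U$ splits, and Proposition 2 applies.

### 5.2. The implication (1)⇒(2)

Suppose $M_\infty$ is not atomic. Then $M$ has a corner $N\bar\otimes\mathcal B$ with $N$ nonzero, $\sigma$-finite and diffuse. By (R2), assume $M=N\bar\otimes\mathcal B$.

*Construction.* Every diffuse $\sigma$-finite von Neumann algebra has a faithful normal state $\psi$ with diffuse centralizer [HU, Lemma 2.1]. Take such a state on $N$. In its centralizer choose self-adjoint unitaries $u_n$ with $\psi(u_mu_n)=\delta_{mn}$, for instance a Rademacher sequence.

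The functionals $\psi(u_n\,\cdot)$ are hermitian. So the slice maps
$$\kappa_n=\psi(u_n\,\cdot)\otimes\mathrm{id}:M\to\mathcal B$$
are weak-$*$ continuous, $*$-preserving contractions with $\kappa_n(u_n\otimes a)=a$.

If $\xi$ is the GNS vector of $\psi$, then $\langle\kappa_n(z)\eta,\zeta\rangle=\langle z(\xi\otimes\eta),u_n\xi\otimes\zeta\rangle$. Bessel's inequality gives $\sum_n\|\kappa_n(z)\eta\|^2\le\|z\|^2\|\eta\|^2$. Applying this also to $z^*$ shows that $\kappa_n(z)\to0$ in the strong-$*$ topology.

Let
$$\Omega=\{(i,j,k)\in\mathbb N^3:\ k\ge\min(i,j)\}.$$
Let $G_n$ be the quotient of the projective tensor product $M_n(\mathbb C)\otimes_\pi\ell_\infty^n$ by the span of the $e_{ij}\otimes e_k$ with $(i,j,k)\notin\Omega$. Write $q_n$ for the quotient map. The vectors $y_{ijk}=q_n(e_{ij}\otimes e_k)$, for $(i,j,k)\in\Omega\cap[1,n]^3$, form a basis of $G_n$ whose coordinate functionals have norm one.

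Put $F=(\bigoplus_nG_n)_{c_0}$ and
$$W(z)x=\Big(q_n\big(P_n\kappa_n(z)P_n\otimes(x_1,\dots,x_n)\big)\Big)_n\qquad(z\in M,\ x\in c_0).$$
Each coordinate has norm at most $\|z\|\|x\|$. For $x=e_k$, the quotient map kills the entries with $i,j>k$. The $n$th coordinate then has norm at most $\|P_k\kappa_n(z)\|+\|\kappa_n(z)P_k\|$, which tends to $0$.

So $W:M\to B(c_0,F)$ is a contraction. It is normal, because the finitely supported functionals are dense in $F^*$. The space $c_0\oplus F$ has an unconditional finite-dimensional decomposition. By (R1) and Proposition 2, it suffices to show that $W$ does not split.

*A multiplier obtained from a splitting.* Suppose $W=W_L+W_R$, and put $C=\|W_L\|$. Define $\beta_n:M_n(\mathbb C)\otimes_\pi\ell_\infty^n\to G_n$ by letting $\beta_n(a\otimes x)$ be the $n$th coordinate of $W_L(u_n\otimes a)x$. Then $\|\beta_n\|\le C$.

Let $g_n(i,j,k)$ be the coefficient of $y_{ijk}$ in $\beta_n(e_{ij}\otimes e_k)$. Fix a free ultrafilter on $\mathbb N$, along which all limits below are taken. Put $g=\lim_ng_n$ on $\Omega$.

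For diagonal sign matrices $D,D',D''$, the maps $a\otimes x\mapsto DaD'\otimes D''x$ act isometrically on the tensor product and on $G_n$. The vectors $e_{ij}\otimes e_k$ transform by distinct characters of this group. Averaging the conjugates of $\beta_n$ therefore gives an operator of norm at most $C$ that sends $e_{ij}\otimes e_k$ to $g_n(i,j,k)y_{ijk}$ on $\Omega$, and to $0$ off $\Omega$.

Dualizing and passing to the limit, we obtain
$$\Big|\sum g(i,j,k)v_{ijk}a_{ij}x_k\Big|\le C\|v\|\,\|a\|\,\|x\|_\infty \tag{6}$$
for every finitely supported array $v$ on $\Omega$. Here $\|v\|$ is the norm of the bilinear form $\sum v_{ijk}a_{ij}x_k$ on $\mathcal B\times c_0$.

By (1), $W_L(u_n\otimes e_{ij})e_k\to0$ as $j\to\infty$, uniformly in $n$. Likewise $W_R(u_n\otimes e_{ij})e_k\to0$ as $i\to\infty$, uniformly in $n$. For $(i,j,k)\in\Omega\cap[1,n]^3$, the $n$th coordinate of $W(u_n\otimes e_{ij})e_k$ is $y_{ijk}$. Hence
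$$\lim_jg(i,j,k)=0\quad(i\le k),\qquad\lim_ig(i,j,k)=1\quad(j\le k). \tag{7}$$

*Three families of Schur multipliers.* We apply (6) to arrays supported on a single value of one index.

(a) Fix $k$ and take $v_{ijk}=t_{ij}$ for $i,j\le k$. Then $\|v\|=\|t\|_1$. So $(g(i,j,k))_{i,j\le k}$ has Schur norm at most $C$. The same then holds for
$$h(i,j)=\lim_kg(i,j,k).$$

(b) Fix $i$. Let $t=(t_{jk})_{j\ge1,\,k\ge i}$ be finitely supported, and let $\lambda,\mu\in\ell_2$ be unit vectors. The array $v_{ijk}=t_{jk}\mu_k$ has $\|v\|\le\|t\|$. In (6), take $a=\sum_j\lambda_je_{ij}$, and take $x$ to be the indicator of a sufficiently long initial interval. This gives
$$\Big|\sum_{j,k}g(i,j,k)t_{jk}\lambda_j\mu_k\Big|\le C\|t\|.$$
So $(g(i,j,k))_{j\ge1,\,k\ge i}$ has Schur norm at most $C$.

(c) Symmetrically, for fixed $j$, the matrix $(g(i,j,k))_{i\ge1,\,k\ge j}$ has Schur norm at most $C$.

*The contradiction.* By Grothendieck's characterization [P, Theorem 5.1], a matrix of finite Schur norm has the form $\langle\xi_r,\eta_t\rangle$ for bounded families in a Hilbert space. Its two iterated ultrafilter limits therefore agree, since both equal the inner product of the weak limits. (This double-limit test appears in Bennett [B].)

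By (b), (c) and (7),
$$\lim_jh(i,j)=\lim_k\lim_jg(i,j,k)=0\quad\text{for every }i,$$
$$\lim_ih(i,j)=\lim_k\lim_ig(i,j,k)=1\quad\text{for every }j.$$
The iterated limits of $h$ are thus $0$ and $1$, contradicting (a). Hence $W$ does not split. ∎
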